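\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dl}{\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
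\renewcommand{\geq}{\geqslant}
\allowdisplaybreaks

\begin{document}

\title[Sharp strong rates of a half-explicit scheme]{Sharp strong convergence rates of a half-explicit Euler scheme for constrained stochastic mechanical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lindner and Stroot proved that a half-explicit drift-truncated Euler scheme for stochastic mechanical systems with holonomic constraints converges in the pathwise uniform $L_p$-sense, and left the rate open. We determine the worst-case rate in terms of three exponents, which measure the damping, the growth of the noise and the growth of the local Lipschitz constants. For globally Lipschitz coefficients and noise growing with exponent $\beta<1/2$, the scheme has order $1/2$ at the grid points, and order $1$ for smooth forces and velocity-independent noise. The threshold is sharp. The worst-case error with $N$ steps is $\exp(-\Theta((\log N)^{2-2\beta}))$ for $1/2\leq\beta<1$ and $\exp(-\Theta((\log\log N)^2))$ for $\beta=1$. The lower bounds hold for all adaptive methods based on point evaluations of the Brownian motion. The last rate occurs on every smooth compact constraint manifold, and for the planar pendulum with linear noise.
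\end{abstract}

\maketitle
\textsc{AMS-Classification.} Primary 60H35, 65C30; Secondary 60H10, 65L80, 37D40.

\section{Introduction}

A nonlinear constraint exerts a force which is quadratic in the velocity. A constrained mechanical system driven by white noise therefore falls outside the classical theory of strong approximation, even if all applied forces are globally Lipschitz continuous. In this article we determine how much accuracy is lost for this reason.

We consider stochastic differential-algebraic equations (SDAEs)
\begin{equation}\label{eq:SDAE}
\begin{aligned}
\dl r&=v\,\dl t,\\
M\,\dl v&=a(r,v)\,\dl t+B(r,v)\,\dl w+\nabla g(r)\,\dl\mu,\\
g(r)&=0
\end{aligned}
\end{equation}
on an interval $[0,T]$. The position $r$ and the velocity $v$ take values in $\bR^n$, the mass matrix $M$ is symmetric and positive definite, and $w$ is an $\ell$-dimensional Brownian motion. The semimartingale $\mu$, with $\mu(0)=0$, is the Lagrange multiplier for the constraint function $g\colon\bR^n\to\bR^m$, $m<n$. With $h=T/N$, $t_k=kh$ and $\Delta w_k=w(t_{k+1})-w(t_k)$, the scheme of Lindner and Stroot \cite{LS} is
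\begin{equation}\label{eq:scheme}
\begin{aligned}
r_{k+1}&=r_k+\eta_kv_kh+M^{-1}\nabla g(r_k)\kappa_{k+1},\\
Mv_{k+1}&=Mv_k+\eta_ka(r_k,v_k)h+B(r_k,v_k)\Delta w_k+\nabla g(r_k)\lambda_{k+1},\\
g(r_{k+1})&=0,\qquad Dg(r_{k+1})v_{k+1}=0.
\end{aligned}
\end{equation}
Here $\eta_k=\min\big(1,C_\eta/(h\max(|v_k|,|v_k|^2,|a(r_k,v_k)|))\big)$, one selects the solution with $|\kappa_{k+1}|<C_\kappa$, and $C_\eta,C_\kappa$ are the constants of \cite[Theorem~3.4]{LS}. The multiplier $\mu(t_k)$ is approximated by $\mu_k=\lambda_1+\dots+\lambda_k$. Let $(\tilde r,\tilde v,\tilde\mu)$ be the piecewise constant or piecewise linear interpolation of $(r_k,v_k,\mu_k)$, and put
\begin{align*}
\cE_p(N)&=\Big\|\sup_{t\in[0,T]}\big|(r,v,\mu)(t)-(\tilde r,\tilde v,\tilde\mu)(t)\big|\Big\|_{L_p},\\
\cE_p^\circ(N)&=\Big\|\max_{k\leq N}\big|(r,v,\mu)(t_k)-(r_k,v_k,\mu_k)\big|\Big\|_{L_p}.
\end{align*}
The main theorem of \cite{LS} says that $\cE_p(N)\to0$ for every $p<\infty$. It gives no rate, not even for a pendulum with additive noise.

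The \emph{first main result}, Theorem~\ref{thm:upper}, gives rates for this scheme whenever the local Lipschitz constants of $a$ and $B$ grow polynomially. There is no additional condition on $g$ and no restriction on $T$, $p$ or $h$. For example, let $a$ and $B$ be globally Lipschitz continuous, let $|B(x)|\leq C(1+|x|)^\beta$, and let the initial value be deterministic. Then
\begin{equation}\label{eq:intro}
\cE_p(N)\leq C\cdot
\begin{cases}
\sqrt{(\log N)/N},&0\leq\beta<1/2,\\
\exp\big(-c(\log N)^{2-2\beta}\big),&1/2\leq\beta<1,\\
\exp\big(-c(\log\log N)^2\big),&\beta=1.
\end{cases}
\end{equation}
In the first case $\cE_p^\circ(N)\leq CN^{-1/2}$, which improves to $CN^{-1}$ for smooth forces and velocity-independent noise. A damping force of degree $q\in[1,2]$ moves the threshold from $\beta<1/2$ to $\beta<q-1/2$. In the proof we weight position errors by the current speed, as one does for Jacobi fields. The constraint then amplifies errors at a rate of order $|v|$ instead of $|v|^2$.

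One might expect order $1/2$ for all globally Lipschitz coefficients. The \emph{second main result}, Theorems~\ref{thm:shear} and~\ref{thm:anosov}, shows that this is false. Up to the constants, no method using $N$ sequentially chosen values of $w$ on average can improve the second or third line of \eqref{eq:intro}. The second line is attained by a particle with linear friction and isotropic noise on a surface in $\bR^3$ with Anosov geodesic flow. For $\beta=1/2$ the polynomial order of this example can be made arbitrarily small. The third line is attained on every smooth compact constraint manifold, and on the circle with a linear function $B$. More generally, the bounds for $\cE_p(N)$ in Theorem~\ref{thm:upper} are sharp for every admissible choice of exponents. We do not identify the best constants $c$.

Let us comment on related work. Strong rates without global monotonicity were obtained by Hutzenthaler and Jentzen \cite{HJ} and developed in \cite{HHM,HK}; order one is due to Dai and Wang \cite{DW}. The increment-tamed schemes in this theory do not preserve constraints. Their analysis uses exponential moments of the Euclidean one-sided Lipschitz constant along the path. For \eqref{eq:SDAE} this constant is of order $|v|^2$, see \cite[Section~5.1]{LS}, and $\bE\exp(C\int_0^T|v|^2\dl t)$ is infinite for large $C$ already for a free pendulum with additive noise. We use the random integrating factor of \cite{HJ} and exponential Lyapunov functions as in \cite{CHJ}, but need no exponential moments of the scheme. Strong orders of RATTLE-type integrators for Hamiltonian systems with position-dependent noise are studied in \cite{BO}, following \cite{VC}. Order $1/2$ for a geometric Euler scheme for first order dynamics on submanifolds is proved in \cite{ZS}.

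Subpolynomial convergence is known for specially constructed SDEs \cite{HHJ,JMY,Y,MYnote}. Our lower bounds use the idea of changing an unobserved Brownian bridge from \cite{JMY,MYcoupling}. We amplify the resulting perturbation by two classical mechanisms. One is the invariance of unstable cones. The other is the instability of a shear flow under noise, whose scaling exponent $2/3$ goes back to Pinsky and Wihstutz \cite{PW}; see also \cite{LY,Bax}.

Section~\ref{sec:prelim} contains the assumptions and the results we take from \cite{LS}. The upper bounds are proved in Section~\ref{sec:upper} and the lower bounds in Section~\ref{sec:lower}. Section~\ref{sec:examples} gives examples, and two appendices supply auxiliary results for Section~\ref{sec:lower}.

\section{Preliminaries}\label{sec:prelim}

\noindent\emph{General notation.}
We write $|\cdot|$ for Euclidean norms, $\|\cdot\|_p$ for the norm of $L_p(\bP)$, and $\nabla g=(Dg)^\top$. The letters $c,C$ denote positive constants which may change from line to line and do not depend on $N$. Throughout, $N\geq3$. A family of random variables is $\cO(\delta)$ if for every $p<\infty$ its $L_p$-norms are at most $C_p\delta$, uniformly in $N$ and in the time parameters.

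\subsection{Setting and assumptions}
Let $w$ be a Brownian motion for a filtration $(\cF_t)$ satisfying the usual conditions. Put $\cM=g^{-1}(0)$, $T\cM=\{(r,v):r\in\cM,\ Dg(r)v=0\}$ and $G=Dg\,M^{-1}\nabla g$. The first assumption collects the hypotheses of \cite{LS}.

\begin{assumption}[Basic setting]\label{ass:LS}
The function $g$ is $C^3$, and $D^2g$, $D^3g$ are bounded. On an $\eps$-neighborhood of $\cM$, the matrix $G$ is invertible and $Dg$, $G^{-1}$ are bounded. The functions $a,B$ are locally Lipschitz continuous, $a$ grows at most polynomially, $B$ grows at most linearly, and $\langle v,a(r,v)\rangle\leq C(1+|r|^2+|v|^2)$. The initial value $X_0=(r_0,v_0)\in T\cM$ is $\cF_0$-measurable and has moments of all orders.
\end{assumption}

This assumption alone yields no rate. Indeed, the SDEs with bounded smooth coefficients and arbitrarily slow convergence from \cite{JMY} can be taken as the velocity equation on a hyperplane. To state quantitative conditions, fix $\iota\in\{0,1\}$ and put
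\[
\rho(r,v)=\big(1+\iota|r|^2+\langle v,Mv\rangle\big)^{1/2},\qquad
|z|_\varrho=\big(\varrho^2|z^r|^2+|z^v|^2\big)^{1/2}
\]
for $z=(z^r,z^v)\in\bR^n\times\bR^n$ and $\varrho\geq1$. The choice $\iota=0$ is intended for coefficients which do not grow with the position.

\begin{assumption}[Exponents]\label{ass:exp}
There are $q\geq1$, $\beta\in[0,1]$ and $s\geq1$ such that, for all $x=(r,v)\in T\cM$ and $y\in T\cM$ with $|x-y|\leq1$, and with $\rho=\rho(x)$,
\begin{gather*}
\langle v,a(x)\rangle\leq C\rho^2-c\rho^{q+1},\qquad |B(x)|\leq C\rho^\beta,\qquad |a(x)|\leq C\rho^{s+1},\\
|a(x)-a(y)|\leq C\rho^s|x-y|_\rho,\qquad |B(x)-B(y)|\leq C\rho^{s/2}|x-y|_\rho.
\end{gather*}
\end{assumption}

For $q=1$ no damping is required. If Assumption~\ref{ass:LS} holds and the local Lipschitz constants grow polynomially, then Assumption~\ref{ass:exp} holds with $\iota=q=\beta=1$ and some $s$. For globally Lipschitz coefficients one can take $s=1$. We abbreviate
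\[
\nu=2(q-\beta),\qquad \alpha=q+1-2\beta,\qquad\text{and, if $\nu\leq s$,}\quad \theta=\frac{\alpha}{s+1-q}.
\]
Note that $\alpha\geq0$, with equality only for $q=\beta=1$. If $\nu\leq s$, then $s+1-q=\alpha+s-\nu$ is at least $\max(\alpha,s/2)$. Hence $\theta\in[0,1]$, and $\theta=1$ exactly when $\nu=s$.

\begin{assumption}[Tail of the initial value]\label{ass:init}
For some $\eps>0$ we have $\bE\exp(\eps\rho(X_0)^\alpha)<\infty$ if $\alpha>0$, and $\bE\exp(\eps\log^2\rho(X_0))<\infty$ if $\alpha=0$.
\end{assumption}

Finally, we set $\gamma=1$ if $B$ does not depend on $v$ and $a$ is $C^2$ with polynomially growing derivatives. Otherwise we set $\gamma=1/2$.

\subsection{Known properties of the SDAE and the scheme}
On $\cM\times\bR^n$ define
\begin{align*}
\cA^\mu&=-G^{-1}\big(Dg\,M^{-1}a+D^2g(v,v)\big),&\cB^\mu&=-G^{-1}Dg\,M^{-1}B,\\
\cA&=\big(v,\;M^{-1}(a+\nabla g\,\cA^\mu)\big),&\cB&=\big(0,\;M^{-1}(B+\nabla g\,\cB^\mu)\big).
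\end{align*}
We write $X(t)=(r(t),v(t))$ and $X_k=(r_k,v_k)$. The following is contained in \cite[Theorems~2.6, 3.4, 4.1 and Corollary~3.6]{LS}.

\begin{proposition}\label{prop:LS}
Let Assumption~\ref{ass:LS} hold.
\begin{enumerate}
\item[(i)] The SDAE \eqref{eq:SDAE} has a unique strong solution. It satisfies $X(t)\in T\cM$, $\sup_{t\leq T}|(X,\mu)(t)|=\cO(1)$ and
\[
\dl X=\cA(X)\,\dl t+\cB(X)\,\dl w,\qquad \dl\mu=\cA^\mu(X)\,\dl t+\cB^\mu(X)\,\dl w.
\]
\item[(ii)] The scheme \eqref{eq:scheme} has a unique solution with $|\kappa_{k+1}|<C_\kappa$, and
\[
\lambda_{k+1}=\eta_k\cA^\mu(X_k)h+\cB^\mu(X_k)\Delta w_k+\lambda^{\rm re}_{k+1}+\Lambda^{\rm re}_{k+1}\Delta w_k.
\]
The variables $\kappa_{k+1},\lambda^{\rm re}_{k+1},\Lambda^{\rm re}_{k+1}$ are $\cF_{t_k}$-measurable and satisfy
\[
|\kappa_{k+1}|+|\lambda^{\rm re}_{k+1}|+h|\Lambda^{\rm re}_{k+1}|\leq C(1+|X_k|)^Ch^2.
\]
\item[(iii)] $\cE_p(N)\to0$ for every $p<\infty$.
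\end{enumerate}
\end{proposition}

By (ii) and induction, all moments of $X_k$ are finite for each fixed $N$. Together with (i) and (iii), this gives $\max_k|X_k|=\cO(1)$.

\section{Strong convergence rates}\label{sec:upper}

\begin{theorem}[Upper bounds]\label{thm:upper}
Let Assumptions~\ref{ass:LS} and~\ref{ass:exp} hold and let $p\in[1,\infty)$.
\begin{enumerate}
\item[(i)] For every $j>0$ we have $\cE_p(N)\leq C_j(\log N)^{-j}$.
\end{enumerate}
If Assumption~\ref{ass:init} holds as well, then the following are true.
\begin{enumerate}
\item[(ii)] If $\nu>s$, then $\cE^\circ_p(N)\leq CN^{-\gamma}$ and $\cE_p(N)\leq C\sqrt{(\log N)/N}$.
\item[(iii)] If $\nu\leq s$ and $\alpha>0$, then $\cE_p(N)\leq C\exp(-c(\log N)^\theta)$.
\item[(iv)] If $\alpha=0$, then $\cE_p(N)\leq C\exp(-c(\log\log N)^2)$.
\end{enumerate}
\end{theorem}

All four statements come from one estimate, Proposition~\ref{prop:master}, which bounds the error in terms of the following functional of the exact solution:
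\[
L(t)=\int_0^t\rho_u^s\,\dl u,\qquad\text{where }\rho_t=\rho(X(t)).
\]
Assumptions~\ref{ass:LS} and~\ref{ass:exp} are in force throughout this section, and we may assume $p\geq2$.

\subsection{Reformulation of the problem}

\begin{lemma}[Weighted Lipschitz estimate]\label{lem:lip}
There is $C_1$ such that, for $x,y\in T\cM$ with $|x-y|\leq1$ and $\rho=\rho(x)$,
\[
|\cA(x)-\cA(y)|_\rho\leq C_1\rho^s|x-y|_\rho,\qquad |\cB(x)-\cB(y)|\leq C_1\rho^{s/2}|x-y|_\rho.
\]
Moreover, each $F\in\{\cA,\cB,\cA^\mu,\cB^\mu\}$ satisfies $|F(x)-F(y)|\leq C(1+|x|+|y|)^C|x-y|$ for all $x,y\in T\cM$.
\end{lemma}

\begin{proof}
The maps $Dg$, $D^2g$ and $G$ are bounded and Lipschitz continuous on $\cM$. So is $G^{-1}$, because $G^{-1}(r)-G^{-1}(r')=G^{-1}(r)(G(r')-G(r))G^{-1}(r')$. Let $z=x-y$. The position component of $\cA(x)-\cA(y)$ contributes $\rho|z^v|\leq\rho|z|_\rho$ to the weighted norm. The velocity component is bounded by
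\[
C\big(|a(x)||z^r|+|a(x)-a(y)|+\rho^2|z^r|+\rho|z^v|\big)\leq C\rho^s|z|_\rho.
\]
Similarly, $|\cB(x)-\cB(y)|\leq C(\rho^\beta|z^r|+|B(x)-B(y)|)\leq C\rho^{s/2}|z|_\rho$. The same bounds hold for $\cA^\mu$ and $\cB^\mu$. This also gives the last assertion for $|z|\leq1$. For $|z|>1$ it follows from polynomial growth.
\end{proof}

Put $e_k=X(t_k)-X_k$. For $t\in[t_k,t_{k+1})$ let
\[
A_t=\cA(X(t_k))-\cA(X_k),\qquad \Sigma_t=\cB(X(t_k))-\cB(X_k),
\]
and set $z_t=\int_0^tA_u\,\dl u+\int_0^t\Sigma_u\,\dl w(u)$. Define $z^\mu_t$ in the same way from $\cA^\mu$ and $\cB^\mu$.

\begin{lemma}[Accumulated defects]\label{lem:defect}
The random variables $D=\max_k|e_k-z_{t_k}|$ and $D^\mu=\max_k|\mu(t_k)-\mu_k-z^\mu_{t_k}|$ are $\cO(h^\gamma)$.
\end{lemma}

\begin{proof}
Since $0\leq1-\eta_k\leq C(1+|X_k|)^Ch$, Proposition~\ref{prop:LS} gives
\[
X_{k+1}=X_k+\cA(X_k)h+\cB(X_k)\Delta w_k+\cR_k+\cR_k'\Delta w_k
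\]
with $\cF_{t_k}$-measurable $\cR_k=\cO(h^2)$ and $\cR_k'=\cO(h)$. Hence $e_k-z_{t_k}=\sum_{i<k}d_i$, where
\begin{align*}
d_k={}&\int_{t_k}^{t_{k+1}}\big[\cA(X(t))-\cA(X(t_k))\big]\dl t+\int_{t_k}^{t_{k+1}}\big[\cB(X(t))-\cB(X(t_k))\big]\dl w(t)\\
&-\cR_k-\cR_k'\Delta w_k.
\end{align*}
We claim that
\begin{equation}\label{eq:local}
d_k=\cO(h^{\gamma+1/2}),\qquad \bE(d_k\mid\cF_{t_k})=\cO(h^{\gamma+1}).
\end{equation}
Both integrands are $\cO(h^{1/2})$ by Lemma~\ref{lem:lip}, which settles the case $\gamma=1/2$. If $\gamma=1$, the second integrand is $\cO(h)$, because $r(t)-r(t_k)=\cO(h)$. By Lipschitz continuity in $r$ and Taylor's formula in $v$, the first integrand equals $D_v\cA(X(t_k))(v(t)-v(t_k))+\cO(h)$, so its conditional expectation is $\cO(h)$. This proves \eqref{eq:local}.

Now sum the conditional expectations by the triangle inequality, and the martingale differences $d_k-\bE(d_k\mid\cF_{t_k})$ by the Burkholder--Davis--Gundy (BDG) inequality. Both contributions are $\cO(h^\gamma)$. The proof for $D^\mu$ is identical.
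\end{proof}

\subsection{Tail estimates for the exact solution}
The constraint force does no work, since $Dg(r)v=0$. It\^o's formula and Assumption~\ref{ass:exp} therefore yield
\begin{equation}\label{eq:energy}
\dl\rho_t^2=b_t\,\dl t+\langle m_t,\dl w\rangle,\qquad b_t\leq C\rho_t^2-c\rho_t^{q+1},\qquad |m_t|\leq C\rho_t^{1+\beta}.
\end{equation}

\begin{lemma}\label{lem:tail}
Let Assumption~\ref{ass:init} hold and let $x\geq0$. If $\alpha>0$, then
\[
Z=\sup_{t\leq T}\rho_t^\alpha+\int_0^T\rho_t^\nu\,\dl t
\]
satisfies $\bP(Z>x)\leq Ce^{-cx}$. If $\alpha=0$, then $\bP(\sup_{t\leq T}\log\rho_t>x)\leq Ce^{-cx^2}$.
\end{lemma}

\begin{proof}
Let $\alpha>0$ and note that $\alpha+q-1=2\alpha-2+2\beta=\nu$. By \eqref{eq:energy}, the process $\rho_t^\alpha$ has drift at most $C\rho_t^\alpha-c\rho_t^\nu$ and squared diffusion coefficient at most $C\rho_t^\nu$. For large $K$, the drift of $V_t=e^{-Kt}\rho_t^\alpha$ on $[0,T]$ is thus at most $-2c'\rho_t^\nu$, with some $c'>0$. Consequently $\exp(\eps V_t+\eps c'\int_0^t\rho_u^\nu\,\dl u)$ is a nonnegative local supermartingale for small $\eps$. Its initial value is integrable, and the maximal inequality gives the claim.

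If $\alpha=0$, the drift of $\log\rho_t$ is bounded above and its diffusion coefficient is bounded. The exponential martingale inequality and Assumption~\ref{ass:init} give the Gaussian tail.
\end{proof}

\subsection{The error at the grid points}

\begin{proposition}\label{prop:master}
For every $p\geq2$ there is $C$ such that
\[
\cE_p^\circ(N)\leq C\,\big\|\min\big(1,h^\gamma e^{CL(T)}\big)\big\|_{2p}.
\]
\end{proposition}

\begin{proof}
Let $\tau$ be the first grid point $t_k$ with $|e_k|>1$, and let $\tau=T$ if there is none.

\smallskip\noindent\textbf{Step 1:} We show that there is a process $f_t=\cO(h^\gamma)$ such that, for $t<\tau$,
\begin{equation}\label{eq:closed}
|A_t|_{\rho_t}\leq C\rho_t^s|z_t|_{\rho_t}+f_t,\qquad |\Sigma_t|\leq C\rho_t^{s/2}|z_t|_{\rho_t}+f_t.
\end{equation}
For $t\in[t_k,t_{k+1})$ put $\varrho=\rho_{t_k}$ and
\[
\Omega_t=\big\{C_1\varrho^s\big(h+|w(t)-w(t_k)|\big)\leq\tfrac12,\ |\rho_t-\varrho|\leq\tfrac12\big\}.
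\]
Both quantities in this definition are $\cO(h^{1/2})$, so $\bP(\Omega_t^c)\leq C_jh^j$ for every $j$. On $\Omega_t\cap\{t<\tau\}$, Lemma~\ref{lem:lip} gives $|z_t-z_{t_k}|_\varrho\leq\frac12|e_k|_\varrho$. Hence $|e_k|_\varrho\leq2|z_t|_\varrho+2\varrho D$ there, and also $\frac12\leq\rho_t/\varrho\leq2$. Applying Lemma~\ref{lem:lip} again, we obtain \eqref{eq:closed} with
\[
f_t=C\rho_t^{s+1}D+\big(\rho_t|A_t|+|\Sigma_t|\big)\mathbf 1_{\Omega_t^c}.
\]
This is $\cO(h^\gamma)$ by Lemma~\ref{lem:defect} and H\"older's inequality.

\smallskip\noindent\textbf{Step 2:} Let $U_t=|z_t|^2_{\rho_t}$. The position component $z^r$ has bounded variation, so
\[
\dl U=\big(b|z^r|^2+2\rho^2\langle z^r,A^r\rangle+2\langle z^v,A^v\rangle+|\Sigma|^2\big)\dl t+\big\langle|z^r|^2m+2\Sigma^\top z,\dl w\big\rangle.
\]
By \eqref{eq:energy} and \eqref{eq:closed}, before time $\tau$ the drift is at most $C(\rho^sU+f^2)$ and the squared diffusion coefficient is at most $C(\rho^sU^2+Uf^2)$. Let $l=12p$. By It\^o's formula and Young's inequality, the drift of $U^l$ is at most $C_2(\rho^sU^l+f^{2l})$ for some $C_2$. Localization and Fatou's lemma give
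\[
\bE\big[e^{-C_2L(\tau')}U_{\tau'}^l\big]\leq C_2\int_0^T\bE f_t^{2l}\,\dl t\leq Ch^{2l\gamma}
\]
for every stopping time $\tau'\leq\tau$. Applying this to first passage times, we see that
\[
\Xi_0=h^{-\gamma}\sup_{t\leq\tau}e^{-C_2L(t)/(2l)}|z_t|
\]
satisfies $\bP(\Xi_0>x)\leq Cx^{-2l}$. Thus $\Xi=\Xi_0+h^{-\gamma}D$ is bounded in $L_{12p}$.

\smallskip\noindent\textbf{Step 3:} Let $E=\max_{k\leq N}|e_k|$. By the definition of $\tau$,
\[
\min(1,E)\leq\max_{t_k\leq\tau}|e_k|\leq\Xi\,h^\gamma e^{CL(T)}.
\]
Therefore $E\leq(1+E)(1+\Xi)\min(1,h^\gamma e^{CL(T)})$. Since $E=\cO(1)$, the product of the first two factors is bounded in $L_{6p}$. H\"older's inequality gives the asserted bound for $\|E\|_{3p/2}$. Finally, the BDG inequality, the last part of Lemma~\ref{lem:lip} and H\"older's inequality yield $\|\sup_t|z_t^\mu|\|_p\leq C\|E\|_{3p/2}$. Together with $D^\mu=\cO(h^\gamma)$, this bounds the error of the multiplier.
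\end{proof}

\subsection{The pathwise uniform error}

\begin{lemma}\label{lem:interp}
We have $\cE_p(N)\leq\cE_p^\circ(N)+C\sqrt{(\log N)/N}$.
\end{lemma}

\begin{proof}
For a process $Y$ let $\operatorname{osc}Y=\max_k\sup_{t_k\leq t\leq t_{k+1}}|Y(t)-Y(t_k)|$. It suffices to bound $\operatorname{osc}(X,\mu)$. The coefficients in Proposition~\ref{prop:LS}(i) are bounded along the path by a random variable $Q=\cO(1)$ with $Q\geq1$, so the drift contributes $\cO(h)$. For a component $Y$ of the martingale part, the exponential martingale inequality gives
\[
\bP(\operatorname{osc}Y>x,\ Q\leq i)\leq2N\exp\big(-x^2/(2i^2h)\big).
\]
Hence $\|\mathbf 1_{\{Q\leq i\}}\operatorname{osc}Y\|_{2p}\leq Ci\sqrt{h\log N}$, and
\[
\|\operatorname{osc}Y\|_p\leq C\sqrt{h\log N}\sum_{i\geq1}i\,\bP(Q>i-1)^{1/(2p)}\leq C\sqrt{h\log N}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Lemma~\ref{lem:interp} it is enough to estimate $\cE_p^\circ(N)$. If $\nu>s$, then $\alpha>0$ and $L(T)\leq\eps Z+C_\eps$ for every $\eps>0$. By Lemma~\ref{lem:tail}, $L(T)$ has exponential moments of all orders, and Proposition~\ref{prop:master} gives (ii).

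In general, Proposition~\ref{prop:master} implies that, for some $c>0$,
\[
\cE_p^\circ(N)\leq CN^{-1/4}+C\,\bP\big(L(T)>c\log N\big)^{1/(2p)}.
\]
Assertion (i) follows because $L(T)$ has all moments. In case (iii),
\[
L(T)\leq\sup_{t\leq T}\rho_t^{s-\nu}\int_0^T\rho_t^\nu\,\dl t\leq Z^{1+(s-\nu)/\alpha}=Z^{1/\theta}.
\]
In case (iv), $L(T)\leq T\sup_{t\leq T}\rho_t^s$. In both cases Lemma~\ref{lem:tail} finishes the proof.
\end{proof}

\section{Lower error bounds}\label{sec:lower}

An \emph{adaptive method} knows $X_0$ and evaluates $w$ successively at finitely many times in $[0,T]$. Each new time, the decision to stop, and the c\`adl\`ag output path $\hat X$ are measurable functions of $X_0$ and the values observed so far. Let
\[
\cE^*(N)=\inf\,\bE\sup_{t\leq T}|X(t)-\hat X(t)|,
\]
where the infimum is over all adaptive methods whose expected number of evaluations is at most $N$. The interpolated scheme is such a method, so $\cE^*(N)\leq\cE_p(N)$ for $p\geq1$. In this section $M=\Id$, $\iota=0$, and smooth means $C^\infty$. Thus $\rho=(1+|v|^2)^{1/2}$.

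The first theorem matches parts (iv) and (i) of Theorem~\ref{thm:upper}.

\begin{theorem}[Noise of linear growth]\label{thm:shear}
Let $a=0$ and consider either of the following globally Lipschitz diffusion coefficients:
\begin{enumerate}
\item[(A)] $B(r,v)=vv^\top/|v|$, with $B(r,0)=0$, on any smooth compact constraint manifold;
\item[(B)] $B(r,v)=\left(\begin{smallmatrix}v_1&v_2\\-v_2&v_1\end{smallmatrix}\right)$ on the unit circle in $\bR^2$.
\end{enumerate}
Then there is a deterministic initial value such that, for all large $N$,
\[
\cE^*(N)\geq\exp\big(-C(\log\log N)^2\big).
\]
Moreover, let $\epsilon_N>0$ satisfy $\epsilon_N(\log N)^j\to0$ for every $j$. Then there is an initial value with moments of all orders such that $\cE^*(N)\geq\epsilon_N$ for all large $N$.
\end{theorem}

The second theorem matches part (iii).

\begin{theorem}[The intermediate range]\label{thm:anosov}
Let $q,s\geq1$ and $\beta\in[0,1]$ satisfy $\nu\leq s$ and $\alpha>0$. There is a constant $C_0$ with the following property. For every $\sigma>0$ there are $c>0$ and a system with smooth coefficients and deterministic initial value, satisfying Assumptions~\ref{ass:LS} and~\ref{ass:exp} with these exponents, such that for all large $N$
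\[
\cE^*(N)\geq c\exp\big(-C_0\sigma^{-2}(\log N)^\theta\big)-1/N.
\]
If $s=1$, one can fix any smooth compact constraint manifold of dimension at least two with Anosov geodesic flow, and take $a=-\rho^{q-1}v$, $B=\sigma\rho^\beta\Id$ and $|v_0|=2$.
\end{theorem}

Donnay and Pugh \cite{DP} constructed a smooth compact surface in $\bR^3$ with Anosov geodesic flow. It is a constraint manifold: take for $g$ a smooth truncation of the signed distance. In the critical case $\nu=s$ we have $\theta=1$, and large values of $\sigma$ give arbitrarily small polynomial orders.

The bound for $\cE_p(N)$ in part (ii) is the familiar limit for uniform approximation of a diffusion path, cf.\ \cite{MG}. We recall the argument in Remark~\ref{rem:BM}.

\subsection{Resampling a Brownian bridge}
Put $\delta=T/(4N^2)$ and let $I=[t_-,t_+]\subset[T/4,T/2]$ have length $\delta$. Let $w'$ be obtained from $w$ by replacing the bridge on $I$ with an independent copy. Thus $w'$ is a Brownian motion which equals $w$ outside the interior of $I$. Primes denote objects constructed from $X_0$ and $w'$. All estimates below are uniform in $I$.

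\begin{lemma}\label{lem:resample}
If $\bP(\sup_{t\leq T}|X(t)-X'(t)|\geq\eps)\geq\pi_N$ for all such $I$, then $\cE^*(N)\geq\frac\eps2(\pi_N-1/N)$.
\end{lemma}

\begin{proof}
Fix a method and divide $[T/4,T/2]$ into $N^2$ intervals of length $\delta$. For one of them, say $I$, the probability that the method evaluates $w$ in its interior is at most $1/N$. Outside this event, induction over the evaluations shows that $\hat X=\hat X'$. The pairs $(X,\hat X)$ and $(X',\hat X')$ have the same law, so
\[
2\,\bE\sup|X-\hat X|=\bE\big(\sup|X-\hat X|+\sup|X'-\hat X'|\big)\geq\eps(\pi_N-1/N).\qedhere
\]
\end{proof}

\begin{remark}\label{rem:BM}\rm
Assumption~\ref{ass:exp} forces $q\leq s+1$. For all such exponents it is satisfied by $\dl v=-\rho^{q-1}v\,\dl t+\dl w$, $v_0=0$, on a line in $\bR^2$. For this system $\cE^*(N)\geq c\sqrt{(\log N)/N}$ for large $N$. To see this, divide $[0,T]$ into $4N$ equal intervals. With probability at least $1/2$, at least $2N$ of them contain no evaluation time in their interior. Conditionally on the set of these intervals and on the output, the bridges on them are independent Brownian bridges. Let $\Delta_Jf$ be the value of $f$ at the midpoint of an interval $J$ minus the mean of its endpoint values. Then
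\[
2\sup|v-\hat v|\geq\max_J|\Delta_Jw-\Delta_J\hat v|-\cO(1/N),
\]
where $J$ runs through the unobserved intervals. By symmetry and convexity, the conditional expectation of the maximum is at least that of $\max_J|\Delta_Jw|$. The latter is at least $c\sqrt{(\log N)/N}$ if there are $2N$ or more intervals.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:shear}}\

\noindent\textbf{Step 1: Motion along a closed geodesic.}
Every smooth compact Riemannian manifold without boundary has a nonconstant closed geodesic \cite{LF}. Let $\Gamma\colon\bR\to\cM$ be one, parametrized by arc length. In case (B) take $\Gamma(\phi)=(\sin\phi,-\cos\phi)$. Let $X_0=(\Gamma(0),\omega_0\dot\Gamma(0))$, where $\omega_0\geq1$ has all moments.

For $\omega>0$, the tangential part of $B(\Gamma(\phi),\omega\dot\Gamma(\phi))$ is $\omega\dot\Gamma(\phi)u(\phi)^\top$. Here $u=\dot\Gamma$ in case (A) and $u(\phi)=(\cos2\phi,\sin2\phi)$ in case (B). In both cases $u$ is a smooth, periodic, nonconstant unit vector. As $\ddot\Gamma$ is normal to $\cM$, uniqueness shows that $r=\Gamma(\phi)$ and $v=\omega\dot\Gamma(\phi)$, where
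\[
\dl\phi=\omega\,\dl t,\qquad \dl\omega=\omega\langle u(\phi),\dl w\rangle.
\]
In particular $\omega(t)=\omega_0\exp(W(t)-t/2)$, with a Brownian motion $W$ independent of $\omega_0$. Put
\[
R=(\log N)^3,\qquad H=\{\omega(t)\geq R\text{ for all }t\in[T/4,T]\}.
\]
We show that $X$ and $X'$ separate on most of $H$.

Let $K(\phi)=|\dot u(\phi)|^2$, and let $\bar K>0$ be its mean over a period. Define
\[
x=\phi'-\phi,\qquad y=\log(\omega'/\omega),\qquad \xi=(\bar K/\omega)^{1/3}x,\qquad \Lambda=\bar K^{1/3}\omega^{2/3}.
\]
After time $t_+$ both solutions are driven by the same increments. With $\Delta u=u(\phi+x)-u(\phi)$, It\^o's formula gives
\begin{equation}\label{eq:twopoint}
\dl\xi=\Lambda(e^y-1)\,\dl t+\xi\big(\tfrac29\,\dl t-\tfrac13\langle u(\phi),\dl w\rangle\big),\qquad \dl y=\langle\Delta u,\dl w\rangle.
\end{equation}

\smallskip\noindent\textbf{Step 2: The initial perturbation.}
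For $t\in I$ we have
\[
\omega(t)=\omega(t_-)\big(1+\langle u(\phi(t_-)),w(t)-w(t_-)\rangle\big)+\cO(\delta),
\]
and likewise for $\omega'$. Hence $x(t_+)=\omega(t_-)\zeta+\cO(\delta^2)$, where $\zeta=\int_I\langle u(\phi(t_-)),w'-w\rangle\,\dl t$ is centered normal with variance $\delta^3/6$. On $H$ we have $\omega(t_-)\geq1$, so $\bP(H,\ |x(t_+)|<\delta^{7/4})\leq C\delta^{1/4}$. Also $\bP(\omega(t_+)>\bar K\delta^{-3/4})\leq C\delta^{3/4}$. Therefore
\begin{equation}\label{eq:kick}
\bP\big(H,\ |\xi(t_+)|<\delta^2\big)\leq C\delta^{1/4}\leq CN^{-1/2}.
\end{equation}

\smallskip\noindent\textbf{Step 3: Amplification.}
Lemma~\ref{lem:lyap} provides a smooth positive function $\Phi$ on $\bR^2\setminus\{0\}$, homogeneous of some degree $-\vartheta<0$, such that
\[
y\Phi_\xi+\Phi_1\leq-c\Phi,\qquad\text{where }\Phi_1=\tfrac12\xi^2\Phi_{yy}.
\]
Suppose that $|x|,|y|\leq\eps\leq1$ and $\omega\geq R$, with $N$ large. Then $|\xi|\leq\eps$ and
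\[
|\Delta u|^2=\Lambda\xi^2\big(K/\bar K+O(\eps)\big),\qquad \langle u,\Delta u\rangle=-\tfrac12|\Delta u|^2.
\]
Let $F$ be $\Phi$ or $\Phi_1$. By \eqref{eq:twopoint}, the drift of $F(\xi,y)$ is
\begin{align*}
&\Lambda(e^y-1)F_\xi+\tfrac29\xi F_\xi+\tfrac1{18}\xi^2F_{\xi\xi}+\tfrac16\xi|\Delta u|^2F_{\xi y}+\tfrac12|\Delta u|^2F_{yy}\\
&\qquad=\Lambda\Big(yF_\xi+\frac{K}{2\bar K}\,\xi^2F_{yy}+O(\eps+\Lambda^{-1})\Phi\Big),
\end{align*}
and its diffusion coefficient is $O(\Lambda^{1/2})\Phi$. Here we used that $|D^iF|\leq C|(\xi,y)|^{-i}\Phi$ for $i\leq2$, by homogeneity.

To average out $K$, choose a periodic function $\chi$ with $\dot\chi=1-K/\bar K$ and put
\[
V=\Phi(\xi,y)+(\bar K/\omega)^{1/3}\chi(\phi)\,\Phi_1(\xi,y).
\]
For large $N$ we have $\Phi/2\leq V\leq2\Phi$. Since $(\bar K/\omega)^{1/3}\dl\chi(\phi)=\Lambda(1-K/\bar K)\,\dl t$, the drift of $V$ equals
\[
\Lambda\big(y\Phi_\xi+\Phi_1+O(\eps+R^{-1/3})\Phi\big).
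\]
Fix $\eps$ small. For large $N$ this drift is at most $-cR^{2/3}V$. Start $\exp(cR^{2/3}(t-t_+))V(t)$ at $t_+$, and stop it when $\omega<R$ or $\max(|x|,|y|)>\eps$. It is a nonnegative local supermartingale until $(\xi,y)$ reaches the origin. If $\xi(t_+)\neq0$ the origin is not reached, since $V$ would tend to infinity.

If $|\xi(t_+)|\geq\delta^2$ and $\omega(t_+)\geq R$, then $V(t_+)\leq C\delta^{-2\vartheta}$. If the process is not stopped before $T$, then $V(T)\geq c$. Markov's inequality yields
\begin{equation}\label{eq:nosep}
\bP\Big(H,\ |\xi(t_+)|\geq\delta^2,\ \sup_{[t_-,T]}\max(|x|,|y|)\leq\eps\Big)\leq C\delta^{-2\vartheta}e^{-c(\log N)^2}\leq C/N.
\end{equation}

\smallskip\noindent\textbf{Step 4: Conclusion.}
We may assume that $|\Gamma(\phi+\eps)-\Gamma(\phi)|\geq\eps/2$ for all $\phi$. If the supremum in \eqref{eq:nosep} exceeds $\eps$, then $\max(|x|,|y|)=\eps$ at some time in $[t_-,T]$. On $H$ we have $|X-X'|\geq\eps/2$ at that time. By \eqref{eq:kick}, \eqref{eq:nosep} and Lemma~\ref{lem:resample},
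\[
\cE^*(N)\geq c\,\bP(H)-CN^{-1/2}.
\]
The event $H$ occurs if $W(T/4)\geq\log(R/\omega_0)+T/2+1$ and $W-W(T/4)\geq-1$ on $[T/4,T]$. For $\omega_0=1$ this gives $\bP(H)\geq\exp(-C\log^2R)$, which proves the first assertion.

In general it gives $\bP(H)\geq c\,\bP(\omega_0\geq R)$. The sequence $\bar\epsilon_N=\sup_{i\geq N}(\epsilon_i+i^{-1/2})^{1/2}$ is nonincreasing and decays faster than every power of $1/\log N$. Take $N_0\geq3$ with $\bar\epsilon_{N_0}\leq1$. Choose $\omega_0$ with values in $\{1\}\cup\{(\log N)^3:N\geq N_0\}$ such that $\bP(\omega_0\geq(\log N)^3)=\bar\epsilon_N$ for $N\geq N_0$. Then $\omega_0$ has all moments, and $\cE^*(N)\geq c\bar\epsilon_N-CN^{-1/2}\geq\epsilon_N$ for large $N$.\qed

\subsection{Proof of Theorem~\ref{thm:anosov}}
Let $\cS\subset\bR^n$ be a smooth compact constraint manifold of dimension $d\geq2$ with Anosov geodesic flow. Let $\cG(r,v)=(v,-\nabla g\,G^{-1}D^2g(v,v))$ be its geodesic vector field, and let $P(r)$ be the orthogonal projection onto $T_r\cS$. Put
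\[
B=\sigma\rho^\beta\,\Id\quad\text{if }\beta>0,\qquad B=\sigma\big(\cos(\log\rho)\,\Id,\ \sin(\log\rho)\,\Id\big)\quad\text{if }\beta=0.
\]
In both cases $BB^\top=\sigma^2\rho^{2\beta}\Id$. Consider the following SDE for $X=(r,v)\in T\cS$, with a fixed initial value such that $|v_0|=2$:
\begin{equation}\label{eq:model}
\dl X=\rho^{s-1}\cG(X)\,\dl t+\big(0,\;-\rho^{q-1}v\,\dl t+P(r)B\,\dl w\big).
\end{equation}
The field $\cG$ preserves $|v|$, so \eqref{eq:energy} holds. Hence the solution is global, its $L_p$-norms grow at most linearly in the initial speed, and Lemma~\ref{lem:tail} applies. If $s=1$, then $\beta\geq1/2$ and $q\leq3/2$. In that case \eqref{eq:model} is the mechanical system named in the theorem, and it satisfies the assumptions. Steps 1--3 prove the lower bound for \eqref{eq:model}. Step 4 turns \eqref{eq:model} into a mechanical system when $s>1$.

\smallskip\noindent\textbf{Step 1: Reaching a high speed.}
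We claim that, for large $R$,
\begin{equation}\label{eq:speed}
\bP\big(R\leq|v(t_-)|\leq R^2\big)\geq c\exp(-C_3\sigma^{-2}R^\alpha),
\end{equation}
with $C_3$ independent of $\sigma$. Let $\Upsilon(u)=\int_0^u(1+x^2)^{-\beta/2}\dl x$. There is a scalar Brownian motion $W$ such that, while $v\neq0$,
\[
\dl\Upsilon(|v|)=\Big(-\rho^{q-1-\beta}|v|+\frac{\sigma^2\rho^\beta}2\Big[\frac{d-1}{|v|}-\frac{\beta|v|}{\rho^2}\Big]\Big)\dl t+\sigma\,\dl W.
\]
The drift is at least $-\rho^{q-\beta}$.

Let $f$ increase from $f(0)=1$ to $f(t_-)=R$, with $f^{1-q}$ affine if $q>1$ and $f^{1-\beta}$ affine if $q=1$. Put
\[
Q(t)=\Upsilon(f(t))-\Upsilon(1)+\int_0^t(2f(u))^{q-\beta}\dl u.
\]
If $q>1$, then $\dot f/f^q$ is bounded above and below, and $\int_0^{t_-}\dot Q^2\dl t\leq C\int_1^Ru^{q-2\beta}\dl u\leq CR^\alpha$. If $q=1$, then $0\leq\dot Q\leq CR^{1-\beta}$, which gives the same bound. By the Cameron--Martin formula and symmetry, the event $\{\sup_{t\leq t_-}|\sigma W-Q|<1/6\}$ has probability at least
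\[
\exp(-C_3\sigma^{-2}R^\alpha)\;\bP\Big(\sup_{t\leq T}|\sigma W|<1/6\Big).
\]

On this event $Y=\Upsilon(|v|)-\Upsilon(f)$ stays positive on $[0,t_-]$. Indeed, $Y(0)\geq5^{-1/2}>1/3$. If $Y$ reached zero, there would be an interval on which it goes from $1/3$ to $0$ while remaining in $[0,1/3]$. The derivative of $\log\rho$ with respect to $\Upsilon(|v|)$ is at most one, so $\rho\leq e^{1/3}\sqrt2f\leq2f$ on that interval. The increment of $Y$ is then at least that of $\sigma W-Q$, which exceeds $-1/3$. This is a contradiction.

Thus $|v(t_-)|\geq R$ on this event. Lemma~\ref{lem:tail} gives $\bP(|v(t_-)|>R^2)\leq C\exp(-cR^{2\alpha})$, and \eqref{eq:speed} follows.

\smallskip\noindent\textbf{Step 2: The initial perturbation.}
Define $R$ by $R^{s+1-q}=C_4\log N$, with $C_4$ to be chosen in Step 3. Condition on $X(t_-)=(r,v)$ with $S:=|v|\in[R,R^2]$. All limits below are for $N\to\infty$ and are uniform in this conditioning.

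The coefficients of \eqref{eq:model} have polynomially growing derivatives. In the It\^o--Taylor expansions of $X$ and $X'$ over $I$, the Euler terms agree. Hence
\[
X'(t_+)-X(t_+)=\big(0,\;c_\beta\sigma^2\rho^{2\beta-2}(J'-J)\big)+\cO(S^C\delta^{3/2}),
\]
where
\[
J=P(r)\int_I\big\langle v,W_1(t)-W_1(t_-)\big\rangle\,\dl W_2(t).
\]
If $\beta>0$, then $c_\beta=\beta$ and $W_1=W_2=w$. If $\beta=0$, then $c_\beta=1$, and $W_1,W_2$ are the independent Brownian motions obtained by rotating the two halves of $w$ through the angle $\log\rho(X(t_-))$.

In an orthonormal basis of $T_r\cS$ starting with $v/S$, the law of $(J'-J)/(S\delta)$ depends on neither $(r,v)$ nor $\delta$. Its components orthogonal to $v$ have variance $1/2$. If $\beta>0$, then $J'-J\perp v$, because $\langle J,v\rangle$ is a function of $w(t_+)-w(t_-)$. If $\beta=0$, the law of $J'-J$ is rotation invariant. So there is $c_2>0$ such that, with probability at least $c_2$, the vector $J'-J$ has length at least $c_2S\delta$ and makes an angle of at least $\pi/4$ with the line $\bR v$.

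We now rescale time and velocity, setting
\[
\bar X(\tau)=(r,v/S)(t_++S^{-s}\tau),\qquad \bar z=\bar X'-\bar X,
\]
and use $\cK,\Pi_x,\cC_x,\tau_0,\eps$ from Lemma~\ref{lem:cone}. Note that $S$ is at most a power of $\log N$. With probability tending to one, the remainder above is therefore at most $\delta^{5/4}$, and $\bar X(0)$ lies within $\delta^{1/4}$ of the unit tangent vector $(r(t_-),v(t_-)/S)$. On the event described above, the leading term of $\bar z(0)$ has length at least $cS^{-2}\delta$. By Lemma~\ref{lem:cone}(a) and the continuity of $\Pi$, with probability at least $c_2-o(1)$,
\begin{equation}\label{eq:incone}
\big||\bar v(0)|-1\big|\leq\delta^{1/4},\qquad \bar z(0)\in\cC_{\bar X(0)},\qquad |\Pi_{\bar X(0)}\bar z(0)|\geq\delta^2.
\end{equation}

\smallskip\noindent\textbf{Step 3: Amplification.}
Let $\bar\rho=(S^{-2}+|\bar v|^2)^{1/2}$. Both $\bar X$ and $\bar X'$ solve
\[
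\dl\bar X=\bar\rho^{s-1}\cG(\bar X)\,\dl\tau+\big(0,\;-S^{q-1-s}\bar\rho^{q-1}\bar v\,\dl\tau+S^{-1-s/2}PB(S\bar v)\,\dl\bar w\big),
\]
with the same Brownian motion $\bar w$, which is independent of their initial values. Multiply the coefficients by a smooth function of $|\bar v|$ with values in $[0,1]$, equal to one on $[1/4,4]$ and supported in $[1/8,8]$. The modified equation still leaves $T\cS$ invariant. Its solutions agree with the original ones as long as $\bar X\in\cK$ and $|\bar z|\leq\eps$, so we may work with it.

Since $s+1-q\geq1/2$, the modified drift differs from the cut-off field $|\bar v|^{s-1}\cG$ by $O(S^{-1/2})$ in $C^1$. The modified diffusion coefficient is also $O(S^{-1/2})$ in $C^1$. After a smooth extension to $\bR^{2n}$, Lemma~\ref{lem:smallnoise} applies with $\epsilon=CS^{-1/2}$.

Let $\tau_*=c_1S^{s+1-q}$ with $c_1\leq T/2$. This corresponds to an original time not exceeding $T$. On $[0,\tau_*]$, the damping changes $|\bar v|^2$ by at most $Cc_1$. We fix $c_1$, independently of $\sigma$, so that this is at most $1/4$. The It\^o correction and the quadratic variation of $|\bar v|^2$ are $O(S^{2\beta-2-s}\tau_*)=O(S^{-\alpha})$. Hence, given \eqref{eq:incone}, $\bar X$ stays in $\cK$ on $[0,\tau_*]$ with probability $1-o(1)$.

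Let $k_*=\lfloor\tau_*/\tau_0\rfloor\leq CS^s$. Call $k<k_*$ \emph{bad} if $x=\bar X(k\tau_0)\in\cK$ and $z=\bar z(k\tau_0)$ satisfies $|z|\leq\eps$, but \eqref{eq:close} fails for $x_1=\bar X((k+1)\tau_0)$ and $z_1=\bar z((k+1)\tau_0)$. By the Markov property and Lemma~\ref{lem:smallnoise} with $p=2s+2$, each $k$ is bad with probability at most $CS^{-s-1}$. So with probability $1-o(1)$ no $k$ is bad.

Suppose that \eqref{eq:incone} holds, $\bar X$ stays in $\cK$, no $k$ is bad, and $|\bar z|\leq\eps$ on $[0,\tau_*]$. Induction with Lemma~\ref{lem:cone}(b) then gives $2^{k_*}\delta^2\leq C\eps$. With $C_4=8\tau_0/c_1$ we have $2^{k_*}\geq N^5$ for large $N$, a contradiction. Since $S\geq1$, rescaling does not increase distances. Thus $\sup_{t\leq T}|X-X'|\geq\eps$ with conditional probability at least $c_2/2$.

Now use \eqref{eq:speed}, the identity $R^\alpha=(C_4\log N)^\theta$ and Lemma~\ref{lem:resample}. They give the asserted lower bound for \eqref{eq:model} with $C_0=C_3C_4^\theta$, which does not depend on $\sigma$.

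\smallskip\noindent\textbf{Step 4: The case $s>1$.}
We encode $X$ as the velocity of a system on a hyperplane. Let $\cS$ be the surface of \cite{DP}, scaled to lie in the open unit ball of $\bR^3$. For $r\in\cS$ and $0\neq\hat v\in\bR\times T_r\cS$, put
\[
\Theta(r,\hat v)=2^{-1/2}\big(|\hat v|\,r,\ |\hat v|\sqrt{1-|r|^2},\ \hat v\big)\in\bR^8.
\]
This map is homogeneous of degree one in $\hat v$ and satisfies $|\Theta|=|\hat v|$. It is a diffeomorphism onto the punctured cone over a compact submanifold of the unit sphere.

Along the solution of \eqref{eq:model}, let $\hat v=(1,v)$ and $u=\Theta(r,\hat v)$, so that $|u|=\rho\geq1$. Write the damping term as $-\rho^{q-1}\hat v+\rho^{q-1}(1,0)$. For $\beta>0$, It\^o's formula gives
\[
\dl u=\big(F_1(u)-|u|^{q-1}u+F_2(u)+F_3(u)\big)\dl t+F_4(u)\,\dl w.
\]
The functions $F_1,\dots,F_4$ are smooth on the cone and homogeneous of degrees $s+1$, $q-1$, $2\beta-1$ and $\beta$, and $\langle u,F_1(u)\rangle=0$. For $\beta=0$, the matrix $F_4(u)$ is multiplied on the right by $(\cos(\log|u|)\Id,\sin(\log|u|)\Id)$.

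Extend the $F_i$ smoothly to the unit sphere, keeping $F_1$ tangent to it, and then to $\bR^8\setminus\{0\}$ by homogeneity. Cut off all coefficients smoothly inside the unit ball. Take the resulting functions as $a$ and $B$ on $\cM=\bR^8\times\{0\}\subset\bR^9$, independent of the position and of the ninth velocity component. Then
\[
\langle u,a\rangle\leq-|u|^{q+1}+C(1+|u|^q+|u|^{2\beta}).
\]
Since $q-1\leq s$, homogeneity gives the remaining bounds in Assumptions~\ref{ass:LS} and~\ref{ass:exp}. Finally,
\[
r=\sqrt2\,(u_1,u_2,u_3)/\max(1,|u|),\qquad v=\sqrt2\,(u_6,u_7,u_8)
\]
are globally Lipschitz functions of $u$. Every method for the new system thus yields a method for \eqref{eq:model} whose error is larger by at most a constant factor, and the lower bound carries over.\qed

\section{Examples}\label{sec:examples}

In this section the initial values are deterministic.

\subsection{Stochastic pendulum}
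For the pendulum with gravity and additive noise in \cite[Section~5.1]{LS}, we have $q=s=1$, $\beta=0$ and $\gamma=1$. Position, velocity and multiplier converge with order one at the grid points, in every $L_p$ and on every bounded time interval.

Now remove gravity and use the linear noise of Theorem~\ref{thm:shear}(B), starting from $r_0=(0,-1)$, $v_0=(1,0)$. For large $N$,
\[
\exp\big(-C(\log\log N)^2\big)\leq\cE^*(N)\leq\cE_p(N)\leq\exp\big(-c(\log\log N)^2\big).
\]
Without the constraint, the same forces define a linear SDE, for which Euler's method has order $1/2$ at the grid points. The loss of every polynomial rate is thus caused by a single quadratic constraint.

\subsection{Constrained Langevin dynamics}
Let $a(r,v)=-\nabla V(r)-F(r)v$ and $B=B(r)$, where $\nabla V$ is Lipschitz continuous and $F,B$ are bounded and Lipschitz continuous. Assumption~\ref{ass:exp} holds with $\iota=q=s=1$ and $\beta=0$, so $\cE_p^\circ(N)\leq CN^{-1/2}$. If $\nabla V$ and $F$ are also $C^2$ with polynomially growing derivatives, then $\cE_p^\circ(N)\leq CN^{-1}$. On a compact constraint manifold this covers all smooth $V,F,B$, since they may be cut off away from $\cM$.

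\subsection{Nonlinear drag}
Let $a(r,v)=a_0(r)-|v|^{q-1}v$ with $a_0$ bounded and Lipschitz continuous. Let $B$ be Lipschitz continuous with $|B(r,v)|\leq C(1+|v|)$. Then we can take $\iota=0$, $\beta=1$ and $s=\max(1,q-1)$. The condition $\nu>s$ becomes $q>3/2$. In particular, quadratic drag restores order $1/2$ for noise of linear growth. By Theorem~\ref{thm:anosov}, damping of degree $3/2$ does not suffice in general.

\appendix

\section{A Lyapunov function for the noisy shear}

The linear system $\dl\xi=y\,\dl t$, $\dl y=\xi\,\dl W$ is known to have a positive Lyapunov exponent \cite{PW,Bax}. The use of homogeneous Lyapunov functions for two-point motions goes back to Baxendale and Stroock \cite{BS}. We give an elementary construction of the function needed here.

\begin{lemma}\label{lem:lyap}
Let $\cL=y\partial_\xi+\frac12\xi^2\partial_y^2$. There are $\vartheta,c>0$ and a smooth function $\Phi\colon\bR^2\setminus\{0\}\to(0,\infty)$, homogeneous of degree $-\vartheta$, such that $\cL\Phi\leq-c\Phi$.
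\end{lemma}

\begin{proof}
Let $k=4^{-1/3}$, $F=k^2\xi^2+(y+k\xi)^2$ and $Q=y(y+2k\xi)=F-2k^2\xi^2$. Then
\[
\cL\log F=\frac{2kQ}F-\frac{\xi^2Q}{F^2}=\frac{2kQ^2}{F^2}.
\]
This is positive except where $z=y/\xi$ equals $0$ or $-2k$. Choose $\psi\in C_c^\infty(\bR)$ with $\psi'=0$ and $\psi''=2$ at these two points. The function $\psi(y/\xi)$ extends smoothly by zero to $\xi=0$, $y\neq0$. Moreover, $\cL[\psi(y/\xi)]=\frac12\psi''(z)-z^2\psi'(z)$ equals one at the two exceptional points.

Put $\Psi=\log F+\epsilon\psi(y/\xi)$. The function $\cL\Psi$ is homogeneous of degree zero. By compactness of the unit circle, $\cL\Psi\geq c'>0$ for small $\epsilon>0$. Also $\xi\Psi_y$ is bounded. For $\Phi=\exp(-\vartheta\Psi/2)$ we obtain
\[
\cL\Phi=\Big(-\frac\vartheta2\,\cL\Psi+\frac{\vartheta^2}8\,\xi^2\Psi_y^2\Big)\Phi,
\]
and any sufficiently small $\vartheta>0$ works.
\end{proof}

\section{Cones and small random perturbations}

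Let $\cS$ and $\cG$ be as in the proof of Theorem~\ref{thm:anosov}. The Anosov property means that the tangent bundle of the unit tangent bundle has a continuous invariant splitting $E^u\oplus E^s\oplus\bR\cG$, with uniform exponential expansion on $E^u$ and contraction on $E^s$. We use Klingenberg's theorem \cite{Kl}, see also \cite[Chapter~2]{Pat}: at a unit tangent vector $(r,v)$, the space $E^s\oplus\bR\cG$ contains no vector $(0,u)$ with $0\neq u\in T_r\cS$ and $u\perp v$.

Let $\varphi_\tau$ be the flow of $|v|^{s-1}\cG$, and let $\cK=\{(r,v)\in T\cS:1/2\leq|v|\leq2\}$.

\begin{lemma}\label{lem:cone}
There are linear maps $\Pi_x$ of $\bR^{2n}$, continuous in $x\in\cK$, and constants $A,\tau_0>0$ and $\eps\in(0,1/8]$ such that the following holds, with $\cC_x=\{z:|z|\leq A|\Pi_xz|\}$.
\begin{enumerate}
\item[(a)] If $x=(r,v)\in\cK$ and $u\in T_r\cS$ makes an angle of at least $\pi/4$ with $\bR v$, then $|u|\leq\frac A2|\Pi_x(0,u)|$.
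\item[(b)] Let $x,x_1\in\cK$ and $z\in\cC_x$, with $x+z\in T\cS$ and $|z|\leq\eps$. If
\begin{equation}\label{eq:close}
|x_1-\varphi_{\tau_0}(x)|\leq\eps,\qquad \big|z_1-\big(\varphi_{\tau_0}(x+z)-\varphi_{\tau_0}(x)\big)\big|\leq\eps|z|,
\end{equation}
then $z_1\in\cC_{x_1}$ and $|\Pi_{x_1}z_1|\geq2|\Pi_xz|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Transport the splitting to $\cK$ by scaling the velocity, and put $E^{cs}=E^s\oplus\bR\cG\oplus\bR(0,v)$. Multiplying the initial velocity by a factor changes the time parameter of $\varphi$ by the $s$-th power of that factor. Hence $D\varphi_\tau$ maps the field $(0,v)$ to $(0,v)+s\tau|v|^{s-1}\cG$. It follows that $T_x(T\cS)=E^u_x\oplus E^{cs}_x$ is an invariant splitting, and that for $\tau\geq0$
\[
|D\varphi_\tau z|\geq ce^{c\tau}|z|\ \text{ on }E^u,\qquad |D\varphi_\tau z|\leq C(1+\tau)|z|\ \text{ on }E^{cs}.
\]
Let $\Pi_x$ be the orthogonal projection onto $T_x(T\cS)$, followed by the projection onto $E^u_x$ along $E^{cs}_x$. Klingenberg's theorem and compactness give (a) for some $A\geq4$.

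By the two displayed bounds, we can choose $\tau_0$ so that, for all $z\in\cC_x\cap T_x(T\cS)$, the vector $\tilde z=D\varphi_{\tau_0}(x)z$ satisfies
\[
|\Pi_{\varphi_{\tau_0}(x)}\tilde z|\geq3|\Pi_xz|,\qquad |\tilde z|\leq2|\Pi_{\varphi_{\tau_0}(x)}\tilde z|.
\]
Let $z$ be as in (b), and let $z^T$ be its orthogonal projection onto $T_x(T\cS)$. Then $z^T\in\cC_x$, $\Pi_xz^T=\Pi_xz$, and $z_1=D\varphi_{\tau_0}(x)z^T+O(\eps|z|)$. Since $|z|\leq A|\Pi_xz|$ and $\Pi$ is uniformly continuous, (b) follows for small $\eps$.
\end{proof}

\begin{lemma}\label{lem:smallnoise}
Let $F$ be a compactly supported smooth vector field on a Euclidean space, with flow $\varphi$. Let $F_\epsilon$ and $\Sigma_\epsilon$ have $C^1$-norms at most $\epsilon\leq1$, and let $Y^x$ solve $\dl Y=(F+F_\epsilon)(Y)\,\dl\tau+\Sigma_\epsilon(Y)\,\dl w$ with $Y(0)=x$. For $p\geq2$ and $\tau\leq\tau_0$,
\begin{gather*}
\|Y^x(\tau)-\varphi_\tau(x)\|_p\leq C\epsilon,\\
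\big\|Y^y(\tau)-Y^x(\tau)-\big(\varphi_\tau(y)-\varphi_\tau(x)\big)\big\|_p\leq C\epsilon|y-x|,
\end{gather*}
where $C$ depends only on $F$, $p$ and $\tau_0$.
\end{lemma}

\begin{proof}
The BDG and Gronwall inequalities give the first estimate, as well as $\|Y^y(\tau)-Y^x(\tau)\|_p\leq C|y-x|$. Let $\Delta$ be the process in the second estimate. The terms involving $F_\epsilon$ and $\Sigma_\epsilon$ contribute at most $C\epsilon|y-x|$ to its $L_p$-norm. The remaining integrand satisfies
\begin{align*}
&\big|F(Y^y)-F(Y^x)-F(\varphi_\tau(y))+F(\varphi_\tau(x))\big|\\
&\qquad\leq C|\Delta|+C\big(|Y^x-\varphi_\tau(x)|+|Y^y-\varphi_\tau(y)|\big)|y-x|.
\end{align*}
Gronwall's inequality completes the proof.
\end{proof}

\end{document}
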